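\documentclass[12pt]{article}
\usepackage{amsthm,amsmath,amsfonts,amssymb}

\newcommand{\R}{{\mathbb R}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\Hred}{\mathcal{H}_{\rm red}}
\newcommand{\Hatom}{H_{\rm at}}
\newcommand{\chib}{\overline{\chi}}
\newcommand{\uw}{\underline{w}}
\newcommand{\tK}{\widetilde{K}}
\DeclareMathOperator{\Ran}{Ran}

\newtheorem{theorem}{Theorem}[section]
\numberwithin{equation}{section}

\begin{document}
\title{Multiplicity of the ground state for Feshbach renormalization flows without decay}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that in Fock space the Bach--Fr\"ohlich--Sigal renormalization analysis gives uniqueness of the ground state whenever the effective interactions stay small. They need not be square summable, or even tend to zero. We also give a necessary and sufficient condition for existence, and bound the ground state multiplicity of infrared critical Hamiltonians without symmetry.
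\end{abstract}

\textbf{Mathematics Subject Classification (2020)}. 81T17, 81Q10 \\

\textbf{keywords}. Feshbach map, renormalization group, marginal interaction, ground state, multiplicity

\section{Introduction}
\label{sec:intro}

The renormalization group of Bach, Fr\"ohlich, and Sigal \cite{BFS98}, in the smooth form of \cite{BCFS03,GH08}, turns an eigenvalue problem for a massless quantum field into a sequence of operators $H_n=T_n+W_n$ with isomorphic kernels. Hasler and Herbst \cite[Theorem 2.1]{HH12} proved that the dimension of these kernels is at most the multiplicity $m$ of the free ground state, provided $\sum_n\|W_n\|^2<\infty$ and $T_n$ obeys a lower bound with a square summable error. To our knowledge this is still the most general result of its kind. The method has since been extended to flows with a semigroup property \cite{BBF,BBG} and, under an infrared condition that makes $W_n$ decay, to degenerate eigenvalues \cite{HL1,HL2}. The physical coupling $|k|^{-1/2}$, however, is marginal. Unless a symmetry removes the terms linear in the field, $W_n$ cannot be expected to decay at all (see Chen \cite{C08}). Other multiplicity bounds rest on positivity, as in \cite{BBKM,FH26}, or on an estimate of the expected number of bosons \cite{BFS99,HS01,H05,T24}, which in general fails at critical coupling.

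Here we remove the decay assumption. For Wick ordered interactions the bound $\dim\ker H_1\le m$ holds as soon as the kernels of $W_n$ stay small, in a norm that admits marginal terms. The new ingredient is to weight a state by the energy of its softest boson. With one derivative on the kernels, equality holds if and only if the amplitudes for emission from the vacuum are square summable over the scales. In the abstract setting of \cite{HH12} we determine $\ker H_1$ exactly, under weaker hypotheses than those used there for the upper bound.

Section~\ref{sec:abst} contains the main result, Theorem~\ref{thm:abstract}. Section~\ref{sec:app} applies it in Fock space, and then uses the same weight for atoms coupled linearly and critically to a Bose field. The Appendix shows that if only the norms $\|W_n\|$ are known, square summability cannot be relaxed. It also gives examples of flows without decay.

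\section{An Abstract Result}
\label{sec:abst}

We use the framework of \cite{HH12}. Let $T_0\ge0$ be self-adjoint in a separable Hilbert space $\HH$. Put $P=1_{\{0\}}(T_0)$, $m=\dim\ker T_0$, and $\Hred=1_{[0,1]}(T_0)\HH$. Fix $0<\rho<a<1$ and a unitary $\Gamma$ with $\Gamma T_0\Gamma^{-1}=\rho T_0$. Let $\chi,\chib\ge0$ be Borel functions on $[0,\infty)$ with $\chi^2+\chib^2=1$, where $\chi$ is non-increasing, equals $1$ on $[0,a]$, and vanishes on $[1,\infty)$. We write $\chi_t=\chi(T_0/t)$ and $\chib_t=\chib(T_0/t)$.

For $n\ge1$ let $H_n=T_n+W_n$, where $T_n$ and $W_n$ are bounded on $\Hred$ and $T_n$ commutes with $T_0$. Self-adjointness is not required. Assume that $T_n$ and $\overline H_n=T_n+\chib_\rho W_n\chib_\rho$ restrict to bijections of $\chib_\rho\Hred$ with bounded inverses, and set
\[
R_n=\chib_\rho\overline H_n^{\,-1}\chib_\rho,\qquad
F_n=T_n+\chi_\rho(W_n-W_nR_nW_n)\chi_\rho .
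\]
We call $\{H_n\}$ a \emph{flow} if
\begin{equation}\label{eq:flow}
H_{n+1}=\lambda_n^{-1}\Gamma F_n\Gamma^{-1}\quad\text{on }\Hred
\end{equation}
for some numbers $\lambda_n\neq0$ with $\lambda:=\sup_n|\lambda_n|<1$. In \cite{HH12} one has $\lambda_n=\rho$; the extra freedom allows for a wave function renormalization. On $\ker T_0$ define
\[
M_n=\lambda_1\cdots\lambda_{n-1}\,\Gamma^{1-n}PH_nP\,\Gamma^{n-1}.
\]
Finally, a \emph{weight of degree} $\alpha>0$ is a bounded operator $S$ on $\Hred$ which commutes with $T_0$ and all $T_n$, is injective on $(1-P)\Hred$, and satisfies $\|S\Gamma^{-1}\psi\|\le\rho^\alpha\|S\psi\|$ for $\psi\in\Hred$. An example is $T_0^\alpha$, but in Fock space we will need a different one.

\begin{theorem}\label{thm:abstract}
Let $\{H_n\}$ be a flow, let $\delta_0,\alpha>0$, and let
\begin{equation}\label{eq:eps}
0<\epsilon\le\tfrac1{10}\,\delta_0\,a\rho\,(1-\rho^{2\alpha})^{1/2}.
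\end{equation}
Suppose that for all large $n$
\begin{itemize}
\item[(a)] $\|T_n\psi\|\ge\delta_0\|T_0\psi\|-\epsilon\|\psi\|$ for all $\psi\in\Hred$,
\item[(b)] $\|W_n\|\le\epsilon$.
\end{itemize}
Then $M=\lim_nM_n$ exists in norm, $P$ maps $\ker H_1$ into $\ker M$, and the following hold.

{\rm (i)} Suppose there is a weight $S$ of degree $\alpha$ such that for all large $n$
\begin{itemize}
\item[(c)] $\|SW_n\psi\|\le\epsilon\|S\psi\|$ for all $\psi\in(1-P)\Hred$.
\end{itemize}
Then $P$ is injective on $\ker H_1$. In particular $\dim\ker H_1\le m$.

{\rm (ii)} Suppose there is $\{a_n\}\in\ell^2(\N)$ such that for all large $n$
\begin{itemize}
\item[(d)] $\|1_{(a\rho,a]}(T_0)W_n\psi\|\le\epsilon\|T_0^\alpha\psi\|+a_n\|\psi\|$ for all $\psi\in\Hred$.
\end{itemize}
Then $P:\ker H_1\to\ker M$ is bijective. If moreover $\sup_n\|PT_n\|<\infty$, then $M=0$ and $\dim\ker H_1=m$.
\end{theorem}

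Theorem 2.1 of \cite{HH12} assumes (a) and (b) with $\epsilon$ replaced by a sequence $\{a_n\}\in\ell^2$, and concludes that $\dim\ker H_1\le m$. Those assumptions imply (a), (b), and (d) for large $n$, so part (ii) contains that theorem and turns it into an equality with $\dim\ker M$. Neither (i) nor (ii) requires $\|W_n\|\to0$.

\begin{proof}
\emph{Step 1. Feshbach identities.} The algebra in this step is that of \cite{BCFS03,GH08}. On $\Hred$ put
\[
U=\Gamma\chi_\rho,\qquad U^*=\chi_\rho\Gamma^{-1},\qquad Q_n=(1-R_nW_n)U^* .
\]
Then $PU=\Gamma P$ and $PQ_n=\Gamma^{-1}P$. Since $\rho<a$, we have $U^j=\Gamma^j\chi_{\rho^j}$ for $j\ge1$. The relations $H_n\chib_\rho=\chib_\rho\overline H_n+\chi_\rho^2W_n\chib_\rho$ and $\chib_\rho H_n=\overline H_n\chib_\rho+\chib_\rho W_n\chi_\rho^2$ give
\[
H_nR_n=\chib_\rho^2+\chi_\rho^2W_nR_n,\qquad R_nH_n=\chib_\rho^2+R_nW_n\chi_\rho^2 .
\]
Together with \eqref{eq:flow} these yield
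\begin{gather}
H_nQ_n=\lambda_nU^*H_{n+1},\label{eq:HQ}\\
Q_nU=1-R_nH_n,\qquad \lambda_nH_{n+1}U=U(1-W_nR_n)H_n.\label{eq:QU}
\end{gather}
We also have
\begin{equation}\label{eq:UQ}
UQ_n\phi=\phi\quad\text{whenever}\quad\chib_1H_{n+1}\phi=0 .
\end{equation}
To see this let $\eta=\Gamma^{-1}\phi$. The vector $\zeta=\eta-\chi_\rho Q_n\phi=(\chib_\rho^2+\chi_\rho R_nW_n\chi_\rho)\eta$ lies in $\chib_\rho\Hred$, and
\[
T_n\chi_\rho Q_n\phi=\chi_\rho(H_n-W_n)Q_n\phi=\chi_\rho^2F_n\eta-(F_n-T_n)\eta .
\]
Hence $T_n\zeta=\chib_\rho^2F_n\eta=\lambda_n\Gamma^{-1}\chib_1^2H_{n+1}\phi=0$, and so $\zeta=0$.

By \eqref{eq:HQ}--\eqref{eq:UQ}, $U$ maps $\ker H_n$ bijectively onto $\ker H_{n+1}$. Discarding the first $k$ members of the flow replaces $M_n$ by $(\lambda_1\cdots\lambda_k)^{-1}\Gamma^kM_{n+k}\Gamma^{-k}$. As $PU^k=\Gamma^kP$, this does not affect the assertions. Put $\tau=\delta_0a\rho/2$, so that $\epsilon/\tau\le\frac15(1-\rho^{2\alpha})^{1/2}$. We may thus assume that the hypotheses hold for all $n$, and in (ii) that $(\sum_na_n^2)^{1/2}\le\tau/5$.

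Let $\Pi=1_{(a\rho,1]}(T_0)$. By (a) and (b),
\begin{equation}\label{eq:lower}
\|T_n\psi\|\ge\tau\|\psi\|,\qquad\|\overline H_n\psi\|\ge\tau\|\psi\|\qquad(\psi\in\Ran\Pi).
\end{equation}
Since $\chib_\rho\Hred\subset\Ran\Pi$, it follows that $\|R_n\|\le1/\tau$ and $\|Q_n\|\le6/5$.

\emph{Step 2. The operator $M$.} By \eqref{eq:flow},
\[
\|M_{n+1}-M_n\|\le\lambda^{n-1}\|PW_nR_nW_nP\|\le\lambda^{n-1}\epsilon^2/\tau ,
\]
so $M$ exists. It is zero if $\|PT_n\|$ is bounded. For $\psi\in\ker H_1$ let $\psi_n=U^{n-1}\psi\in\ker H_n$. The equation $PH_n\psi_n=0$ reads $PH_nP\Gamma^{n-1}P\psi=-PW_n(1-P)\psi_n$. Thus $\|M_nP\psi\|\le\lambda^{n-1}\epsilon\|\psi\|$, and $MP\psi=0$.

\emph{Step 3. Proof of {\rm(i)}.} Let $\psi\in\ker H_1$ with $P\psi=0$. Then $P\psi_n=0$ and $T_n\psi_n=-W_n\psi_n$. By \eqref{eq:lower} and (c),
\[
\tau\|\chib_\rho S\psi_n\|\le\|T_n\chib_\rho S\psi_n\|=\|\chib_\rho SW_n\psi_n\|\le\epsilon\|S\psi_n\| .
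\]
Since $\chi_\rho\psi_n=\Gamma^{-1}\psi_{n+1}$, we obtain
\[
\|S\psi_n\|^2=\|S\chi_\rho\psi_n\|^2+\|\chib_\rho S\psi_n\|^2
\le\rho^{2\alpha}\|S\psi_{n+1}\|^2+(\epsilon/\tau)^2\|S\psi_n\|^2 .
\]
Hence $\|S\psi_n\|^2\le c\|S\psi_{n+1}\|^2$ with $c=\rho^{2\alpha}/(1-\epsilon^2/\tau^2)<1$. Iteration gives $\|S\psi\|^2\le c^n\|S\|^2\|\psi\|^2$ for every $n$. Therefore $S\psi=0$, and $\psi=0$.

\emph{Step 4. Injectivity in {\rm(ii)}.} For an arbitrary $\phi\in\Hred$ put $\phi_n=U^{n-1}\phi$ and $y_n=\|T_0^\alpha\phi_n\|$. Splitting as in Step 3,
\[
y_n^2\le\|\chib_\rho\phi_n\|^2+\rho^{2\alpha}y_{n+1}^2,\qquad
\|\chib_\rho\phi_n\|^2=\|\phi_n\|^2-\|\phi_{n+1}\|^2 .
\]
The $y_n$ are bounded, so we can iterate the inequality and sum over $n$:
\begin{equation}\label{eq:y}
\sum_{n\ge1}\|T_0^\alpha U^{n-1}\phi\|^2\le(1-\rho^{2\alpha})^{-1}\|\phi\|^2 .
\end{equation}
We claim that for $N\ge2$,
\begin{equation}\label{eq:apriori}
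\|\phi\|\le\tfrac52\|\phi_N\|\qquad\text{if }\ \Pi H_n\phi_n=0\ \text{ for }1\le n<N .
\end{equation}
As in \cite{HH12} we decompose $\phi$ into energy shells. For $n<N$, \eqref{eq:lower} and (d) give
\begin{align*}
\tau\|1_{(a\rho^n,a\rho^{n-1}]}(T_0)\phi\|&=\tau\|1_{(a\rho,a]}(T_0)\phi_n\|\\
&\le\|1_{(a\rho,a]}(T_0)W_n\phi_n\|\le\epsilon y_n+a_n\|\phi\| .
\end{align*}
Taking the $\ell^2$ norm in $n$ and using \eqref{eq:y}, we find $\|1_{(a\rho^{N-1},a]}(T_0)\phi\|\le\frac25\|\phi\|$. Similarly $\|1_{(a,1]}(T_0)\phi\|\le\tau^{-1}\|W_1\phi\|\le\frac15\|\phi\|$. The remaining part of $\phi$ has norm at most $\|\chi_{\rho^{N-1}}\phi\|=\|\phi_N\|$. This proves \eqref{eq:apriori}. If $\phi\in\ker H_1$ we may let $N\to\infty$, which gives $\|\phi\|\le\frac52\|P\phi\|$.

\emph{Step 5. Surjectivity in {\rm(ii)}.} Let $v\in\ker M$ and $N\ge2$. Put $\eta_{N+1}=\Gamma^Nv$ and $\eta_n=Q_n\eta_{n+1}$ for $n\le N$. These are the approximate eigenvectors of \cite{BFS98,BCFS03}, where their convergence is deduced from the summability of $\|W_n\|$. We use \eqref{eq:apriori} instead. By \eqref{eq:HQ},
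\begin{equation}\label{eq:Heta}
H_n\eta_n=\lambda_n\cdots\lambda_N(U^*)^{N+1-n}H_{N+1}\Gamma^Nv\ \in\ \Ran1_{[0,\rho^{N+1-n}]}(T_0).
\end{equation}
For $n<N$ it follows that $\Pi H_n\eta_n=0$ and $\chib_1H_{n+1}\eta_{n+1}=0$. By \eqref{eq:UQ} the latter gives $U\eta_n=\eta_{n+1}$. So \eqref{eq:apriori} applies to $\phi^{(N)}:=\eta_1$, and
\[
\|\phi^{(N)}\|\le\tfrac52\|Q_N\Gamma^Nv\|\le3\|v\|,\qquad P\phi^{(N)}=v .
\]
Since $(1-P)H_{N+1}P=(1-P)W_{N+1}P$, \eqref{eq:Heta} also shows
\[
\|H_1\phi^{(N)}\|\le\|M_{N+1}v\|+\lambda^N\epsilon\|v\|\to0\qquad(N\to\infty).
\]
A subsequence of $\phi^{(N)}$ converges weakly, and its limit $\phi$ satisfies $H_1\phi=0$ and $P\phi=v$.
\end{proof}

\section{Applications}
\label{sec:app}

We first show that for Wick ordered operators hypothesis (c) follows from the same kernel bound that gives (b).

Let $\FF$ be the bosonic Fock space over $L^2(\R^d)$, with vacuum $\Omega$ and field energy $H_f=d\Gamma(|k|)$. A polarization index may be included in $k$. Take $\HH=\C^m\otimes\FF$ with $m<\infty$ and $T_0=H_f$, and let $\Gamma$ be the second quantized dilation, which fixes $\C^m\otimes\Omega$ pointwise. For $K=(k_1,\dots,k_p)$ write
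\[
|K|=\prod_i|k_i|,\quad\Sigma K=\sum_i|k_i|,\quad\kappa(K)=\min_i|k_i|,\quad a(K)=\prod_ia(k_i),
\]
with $\kappa(\emptyset)=1$. Vectors in $\HH$ are functions of a finite boson configuration, so $\kappa$, the energy of the softest boson, is a multiplication operator. Let $B_1$ be the unit ball of $\R^d$. A Borel function $w(r;K,\tK)$ on $[0,1]\times B_1^p\times B_1^q$ with values in the $m\times m$ matrices defines a form on $\Hred$,
\[
\langle\phi,W_{p,q}[w]\psi\rangle=\int\big\langle a(K)\phi,\,w(H_f;K,\tK)\,a(\tK)\psi\big\rangle\frac{dK\,d\tK}{|K|^{1/2}|\tK|^{1/2}} .
\]
For such $w$, and for sequences $\uw=(w_{p,q})_{p+q\ge1}$, put
\begin{gather*}
\|w\|^2=\int\sup_r\|w(r;K,\tK)\|^2\frac{dK\,d\tK}{|K|^2|\tK|^2},\qquad
W[\uw]=\sum_{p+q\ge1}W_{p,q}[w_{p,q}],\\
\|\uw\|=\sum_{p+q\ge1}(1+p+q)\|w_{p,q}\|,\qquad
\|\uw\|^\#=\|\uw\|+\sum_{p\ge1}\|\partial_rw_{p,0}\| .
\end{gather*}
In the last norm the $w_{p,0}$ are understood to be $C^1$ in $r$. The norms of \cite{BCFS03} are stronger: they have $|k|^{-3-2\mu}$, $\mu>0$, in place of $|k|^{-2}$, and exponential weights in $p+q$. For $d=3$ the marginal kernel $w_{1,0}=1$ has infinite norm there and finite norm here.

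Fix a Lipschitz function $\theta:[0,\infty)\to[0,1]$ with compact support in $(0,1)$ which equals $1$ on $[a\rho,a]$. We also write $\theta$ for $\theta(H_f)$.

\begin{theorem}\label{thm:fock}
For every $\delta_0>0$ there is $\epsilon_1=\epsilon_1(\delta_0,a,\rho,\theta)>0$ with the following property. Let $\{H_n\}$ be a flow in which $T_n$ is a matrix valued function of $H_f$ and $W_n=W[\uw^{(n)}]$. Suppose {\rm(a)} holds with $\epsilon=\epsilon_1$ for large $n$.

{\rm(i)} If $\|\uw^{(n)}\|\le\epsilon_1$ for large $n$, then no non-zero vector in $\ker H_1$ is orthogonal to $\C^m\otimes\Omega$. In particular $\dim\ker H_1\le m$.

{\rm(ii)} If $\|\uw^{(n)}\|^\#\le\epsilon_1$ for large $n$ and $\sup_n\|T_n\|<\infty$, then
\[
\dim\ker H_1=m\quad\Longleftrightarrow\quad\sum_n\|\theta W_nP\|^2<\infty .
\]
\end{theorem}

For $m=1$ part (ii) is a dichotomy: the kernel is one dimensional if $\sum_n\|\theta W_n\Omega\|^2$ converges, and trivial otherwise. This is an analogue for flows of the classical condition $G/|k|\in L^2$ for the van Hove Hamiltonian with form factor $G$ \cite{D03}; see also \cite{AHH99}.

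\begin{proof}
The operator $S=\kappa^{1/2}(1-P)$ is a weight of degree $1/2$. Let $L$ be the Lipschitz constant of $\theta$. We will show that $W=W[\uw]$ satisfies
\begin{align}
\|W\|&\le\|\uw\|,\label{eq:W0}\\
\|SW\psi\|&\le\|\uw\|\,\|S\psi\|\qquad\text{if }P\psi=0,\label{eq:W1}\\
\|\theta W\psi\|&\le2\|\theta WP\|\,\|\psi\|+5(1+L)\|\uw\|^\#\|H_f^{1/4}\psi\| .\label{eq:W2}
\end{align}
Let $f(K,Y)\ge0$ be a function of a $p$-tuple $K$ and a configuration $Y$, and regard $f(K,\cdot)$ as a multiplication operator. The definition of $a(k)$ gives
\begin{equation}\label{eq:count}
\begin{gathered}
\int|K|\,\langle a(K)\psi,f(K,\cdot)a(K)\psi\rangle\,dK=\langle\psi,\hat f\psi\rangle,\\
\hat f(X)=\sum_{K\subset X}|K|\,f(K,X\setminus K),
\end{gathered}
\end{equation}
where the sum is over ordered $p$-tuples of distinct bosons of $X$. On $\Hred$ only configurations with $\Sigma X\le1$ occur. For $f=1$ we have $\hat f(X)\le(\Sigma X)^p$, and the Schwarz inequality gives the standard bound (cf.\ \cite{BCFS03})
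\begin{equation}\label{eq:basic}
\|W_{p,q}[w]\psi\|\le\|w\|\,\|H_f^{q/2}\psi\| .
\end{equation}
This proves \eqref{eq:W0}.

Adding bosons cannot increase $\kappa$, so $|(a(K)S\phi)(Y)|\le\kappa(Y)^{1/2}|(a(K)\phi)(Y)|$. We move the factor $\kappa(Y)^{1/2}$ onto $a(\tK)\psi$ before applying the Schwarz inequality, and get
\[
|\langle S\phi,W_{p,q}[w]\psi\rangle|\le\|w\|\,\|\phi\|\Big(\int|\tK|\,\|\kappa^{1/2}a(\tK)\psi\|^2d\tK\Big)^{1/2}.
\]
Now use \eqref{eq:count} for $q$-tuples with $f(\tK,Y)=\kappa(Y)$, and let $X\ne\emptyset$. If $\tK$ omits the softest boson of $X$, then $\kappa(X\setminus\tK)=\kappa(X)$. These tuples contribute at most $\kappa(X)(\Sigma X)^q$ to $\hat f(X)$. For the other tuples $\kappa(X)$ is one of the factors of $|\tK|$, and they contribute at most $q\,\kappa(X)(\Sigma X)^{q-1}$. So $\hat f\le(q+1)\kappa$, and \eqref{eq:W1} follows.

For \eqref{eq:W2} put $b=\|\theta WP\|$ and $c=(1+L)\|\uw\|^\#$. We first show
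\begin{equation}\label{eq:soft}
\|\theta W1_{[0,r]}(H_f)\|\le b+c\sqrt r\qquad(0\le r\le1).
\end{equation}
Let $r>0$ and let $\psi\in\Ran1_{[0,r]}(H_f)$ be a unit vector. By \eqref{eq:basic} a term with $q\ge1$ contributes at most $\sqrt r\,\|w_{p,q}\|$. For $q=0$ we have $\theta W_{p,0}[w_{p,0}]=W_{p,0}[u_p]$ with $u_p(s;K)=\theta(s+\Sigma K)w_{p,0}(s;K)$. Write $u_p=u_p'+u_p''+u_p'''$, where
\[
u_p'=u_p(0;K)1_{\{\kappa(K)>r\}},\qquad u_p''=u_p(0;K)1_{\{\kappa(K)\le r\}} .
\]
Only the values $s\le r$ of $u_p'''=u_p(s;K)-u_p(0;K)$ act on $\psi$. Hence
\[
\|W_{p,0}[u_p''']\psi\|\le r\,(L\|w_{p,0}\|+\|\partial_rw_{p,0}\|).
\]
For $u_p''$ we use \eqref{eq:count} with $f(K,Y)=1_{\{\kappa(K)\le r\}}1_{\{\Sigma Y\le r\}}$. If $\hat f(X)\ne0$, the bosons of $X$ with energy at most $r$ have total energy at most $(p+1)r$. Each contributing tuple contains one of them, so $\hat f\le p(p+1)r$. Thus
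\[
|\langle\phi,W_{p,0}[u_p'']\psi\rangle|\le\|w_{p,0}\|\langle\phi,\hat f\phi\rangle^{1/2}\le(p+1)\sqrt r\,\|w_{p,0}\|\,\|\phi\| .
\]
For $u_p'$ we factorize $\FF=\FF_{>r}\otimes\FF_{\le r}$ according to boson energy. The vector $\psi$ has no bosons in $\FF_{>r}$, so we regard it as an element of $\C^m\otimes\FF_{\le r}$. Then $\sum_pW_{p,0}[u_p']\psi=1_{[0,1]}(H_f)(\eta\otimes1)\psi$, where
\[
\eta:\C^m\to\C^m\otimes\FF_{>r},\qquad\eta v=1_{\{\kappa>r\}}\theta W(v\otimes\Omega).
\]
Clearly $\|\eta\|\le b$. Adding the contributions gives \eqref{eq:soft}.

Let $r_0$ be the largest of the numbers $2^{-i}$, $i\ge0$, with $c\sqrt{r_0}\le b$, and let $r_0=0$ if there is none. Take any $\psi\in\Hred$. By \eqref{eq:soft}, $\|\theta W1_{[0,r_0]}(H_f)\psi\|\le2b\|\psi\|$. If $2^{-i}>r_0$, then $\psi_i=1_{(2^{-i-1},2^{-i}]}(H_f)\psi$ satisfies
\[
\|\theta W\psi_i\|\le2c\,2^{-i/2}\|\psi_i\|\le2^{5/4}c\,2^{-i/4}\|H_f^{1/4}\psi_i\| .
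\]
Since $2^{5/4}(1-2^{-1/2})^{-1/2}<5$, summing with the Schwarz inequality gives \eqref{eq:W2}.

Now let $\epsilon$ be the right side of \eqref{eq:eps} for $\alpha=1/4$, which is also admissible for $\alpha=1/2$. Put $\epsilon_1=\epsilon/(5+5L)$. Part (i) follows from \eqref{eq:W0}, \eqref{eq:W1}, and Theorem~\ref{thm:abstract}(i) with $\alpha=1/2$. In part (ii) let $b_n=\|\theta W_nP\|$. If $\{b_n\}\in\ell^2$, then \eqref{eq:W2} gives (d) with $\alpha=1/4$ and $a_n=2b_n$, so $\dim\ker H_1=m$.

Conversely suppose $\dim\ker H_1=m$, and let $e_1,\dots,e_m$ be the standard basis of $\C^m$. By (i) there are $\psi^j\in\ker H_1$ with $P\psi^j=e_j\otimes\Omega$. Then $U^{n-1}\psi^j=e_j\otimes\Omega+\phi_n^j$, where $\phi_n^j=U^{n-1}(1-P)\psi^j\to0$. Applying $\theta$ to $H_nU^{n-1}\psi^j=0$ gives
\[
\theta W_n(e_j\otimes\Omega)=-T_n\theta\phi_n^j-\theta W_n\phi_n^j .
\]
We have $\theta(s)\le Ls^{1/4}$ on $[0,1]$. So by \eqref{eq:W2} there is a constant $C$ such that for large $n$
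\[
b_n\le C\sum_j\|H_f^{1/4}\phi_n^j\|+2b_n\sum_j\|\phi_n^j\| .
\]
The last term is eventually at most $b_n/2$, and the first term on the right is square summable by \eqref{eq:y}. Hence $\{b_n\}\in\ell^2$.
\end{proof}

Smallness of the flow is a hypothesis in Theorem~\ref{thm:fock}. To verify it for a given critical Hamiltonian is a separate problem (cf.\ \cite{C08}), which we do not treat. For ground states of self-adjoint Hamiltonians it can be avoided, because the weight $\kappa$ can be applied to the eigenvalue equation itself.

Let $\Hatom\ge0$ be self-adjoint in a separable Hilbert space $\HH_{\rm at}$. Suppose $0$ is an isolated eigenvalue of multiplicity $m$, with eigenprojection $P_{\rm at}$. Put $J=(\Hatom+1)^{1/2}$. On $\HH_{\rm at}\otimes\FF$ consider
\[
H=\Hatom+H_f+g\Phi,\qquad\Phi=\int\big(G(k)a^*(k)+G(k)^*a(k)\big)\,dk,\qquad g\in\R .
\]
We assume that $G(k)J^{-1}$ and $G(k)^*J^{-1}$ are bounded operators, strongly measurable in $k$, with norms at most $\gamma(k)$, where
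\begin{equation}\label{eq:critical}
\int\gamma(k)^2dk<\infty,\qquad\sup_{t>0}\,\frac1t\int_{|k|\le t}\frac{\gamma(k)^2}{|k|}\,dk<\infty .
\end{equation}
For $d=3$ this allows $\gamma(k)=|k|^{-1/2}$ near $k=0$. It covers the two linearly coupled models of \cite[Section 3]{HH12}, the spin-boson model and non-relativistic QED without the $A^2$ term. Here, however, no rotation invariance or off-diagonal structure is needed, and the atomic ground state may be degenerate. Let $P_\Omega$ be the vacuum projection in $\FF$.

\begin{theorem}\label{thm:ham}
There is $g_0>0$ such that for $|g|\le g_0$ and $E=\inf\sigma(H)$ the projection $P_{\rm at}\otimes P_\Omega$ is injective on $\ker(H-E)$. In particular $\dim\ker(H-E)\le m$.
\end{theorem}

Existence is not asserted, and it can fail under \eqref{eq:critical} \cite{AHH99,D03}. The bound of Hiroshima \cite{H05} requires ground states to have finite expected boson number. No such assumption is made here.

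\begin{proof}
Constants $C$ do not depend on $g$. By the usual estimates for creation and annihilation operators, $\Phi$ is bounded relative to $\Hatom+H_f$, as an operator and as a form. So for small $g$, $H$ is self-adjoint on the domain of $\Hatom+H_f$ and $J^2\le2(H+1)$. A trial vector in $\Ran(P_{\rm at}\otimes P_\Omega)$ shows $E\le0$. Hence $J^2\le2(H-E+1)$.

Let $\nu(s)=s/(1+s)$. By \eqref{eq:critical},
\begin{equation}\label{eq:h}
h(t):=\int_{|k|\le t}\frac{\gamma(k)^2}{\nu(|k|)}\,dk\le C\nu(t)\qquad(t>0).
\end{equation}
Let $P_s$ project onto the configurations with no boson of energy less than $s$. Such projections are familiar from infrared cutoff methods \cite{F73,P03}. Almost every non-empty configuration has exactly one softest boson. Thus for $f\ge0$ and any vector $\phi$,
\begin{equation}\label{eq:softest}
\int f(|k|)\,\|P_{|k|}a(k)\phi\|^2dk=\langle\phi,f(\kappa)(1-P_\Omega)\phi\rangle .
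\end{equation}
Let $H\psi=E\psi$, and put
\[
\xi(k)=P_{|k|}a(k)\psi,\qquad Z^2=\int\nu(|k|)\,\|\xi(k)\|^2dk .
\]
By \eqref{eq:softest}, $Z\le\|\psi\|<\infty$.

Since $\int|k|\,\|a(k)\psi\|^2dk<\infty$, $a(k)\psi$ is a vector of $\HH_{\rm at}\otimes\FF$ for almost every $k$. It satisfies the pull-through formula (cf.\ \cite{F73,BFS99})
\begin{equation}\label{eq:pull}
(H-E+|k|)\,a(k)\psi=-gG(k)\psi .
\end{equation}
Indeed, pair $(H-E)\psi=0$ with $a^*(f)\phi$, where $f\in C_c(\R^d\setminus\{0\})$ and $\phi$ runs through a countable set of finite particle vectors that is dense in the graph norm of $H$. Commuting $a^*(f)$ with $H$ gives \eqref{eq:pull} weakly for almost every $k$, and self-adjointness then puts $a(k)\psi$ in the domain of $H$.

Fix such a $k$, and write $s=|k|$, $\xi=\xi(k)$, and $e=\langle\xi,(H-E+s)\xi\rangle^{1/2}$. The projection $P_s$ commutes with $\Hatom+H_f$, and
\[
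P_s\Phi(1-P_s)=\int_{|l|<s}G(l)^*P_sa(l)\,dl .
\]
Moreover $P_sa(l)a(k)\psi=P_sa(k)\xi(l)$ for $|l|<s$. Pairing \eqref{eq:pull} with $\xi$ therefore gives $e^2\le|g|\,\|J\xi\|\,(b_1(k)+b_2(k))$, where
\[
b_1(k)=\gamma(k)\|P_{|k|}\psi\|,\qquad b_2(k)=\int_{|l|<|k|}\gamma(l)\,\|P_{|k|}a(k)\xi(l)\|\,dl .
\]
Since $H\ge E$, we have $s\|\xi\|^2\le e^2$ and $\|J\xi\|^2\le2(e^2+\|\xi\|^2)\le2e^2/\nu(s)$. It follows that $s\,\nu(s)\|\xi\|^2\le\nu(s)e^2\le2g^2(b_1+b_2)^2$, and so
\begin{equation}\label{eq:Z}
Z^2\le4g^2\int\big(b_1(k)^2+b_2(k)^2\big)\frac{dk}{|k|} .
\end{equation}
By Fubini's theorem, \eqref{eq:h}, and \eqref{eq:softest},
\[
\int b_1(k)^2\frac{dk}{|k|}\le h(\infty)\|P_\Omega\psi\|^2+\langle\psi,h(\kappa)(1-P_\Omega)\psi\rangle\le C\big(\|P_\Omega\psi\|^2+Z^2\big).
\]
For $b_2$ we use the Schwarz inequality, then $h(|k|)\le C|k|$, and then \eqref{eq:softest} with $f=1$ and $\phi=\xi(l)$:
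\[
\int b_2(k)^2\frac{dk}{|k|}\le\int\frac{h(|k|)}{|k|}\int\nu(|l|)\,\|P_{|k|}a(k)\xi(l)\|^2\,dl\,dk\le CZ^2 .
\]
For small $g$, \eqref{eq:Z} now gives
\begin{equation}\label{eq:Zfinal}
Z\le C|g|\,\|P_\Omega\psi\| .
\end{equation}

Let $\psi^{(0)}$ and $\psi^{(1)}$ be the zero and one boson components of $\psi$. Then
\[
(\Hatom-E)\psi^{(0)}=-g\int G(l)^*\psi^{(1)}(l)\,dl,\qquad\|\psi^{(1)}(l)\|\le\|\xi(l)\| .
\]
Pair this equation with $u=(1-P_{\rm at})\psi^{(0)}$. If $\Delta>0$ is such that $\Hatom$ has no spectrum in $(0,\Delta)$, then, as $E\le0$,
\[
\frac{\Delta}{1+\Delta}\|Ju\|^2\le|g|\,\|Ju\|\,h(\infty)^{1/2}Z .
\]
With \eqref{eq:Zfinal} this gives $\|u\|\le Cg^2\|\psi^{(0)}\|$. If $Cg^2<1$ and $P_{\rm at}\psi^{(0)}=0$, we conclude that $\psi^{(0)}=0$. Then $Z=0$ by \eqref{eq:Zfinal}, and $\psi=0$ by \eqref{eq:softest}.
\end{proof}

\appendix

\section{Appendix}
\label{sec:appendix}

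We show that going beyond square summability requires some hypothesis such as (c) or (d), and that smallness of $\epsilon$ cannot be omitted. Let $T_0$, $\Gamma$, $\chi$, $\rho$ be any data as in Section~\ref{sec:abst} with $\sigma(T_0)=[0,\infty)$. All flows below have $T_n=T_0$ and $\lambda_n=\rho$.

\begin{theorem}\label{thm:sharp}
{\rm(i)} Let $a_n>0$ be non-increasing with $\sum_na_n^2=\infty$. There is a flow with $H_n\ge0$ and $\|W_n\|\le a_n$ for which $\ker H_1\cap\ker P$ is infinite dimensional.

{\rm(ii)} For each $\beta>0$ there is a flow with $W_n\ne0$ independent of $n$ which satisfies {\rm(a)--(d)} with $\delta_0=\alpha=1$, $S=T_0$, $a_n=0$, and $\epsilon=(2\beta+\beta^2)/\rho$. For $\beta>1$ the space $\ker H_1\cap\ker P$ is infinite dimensional.
\end{theorem}

\begin{proof}
The space $\KK_0=\Ran1_{(\rho,a)}(T_0)$ is infinite dimensional. Let $t$ be the restriction of $T_0$ to it. Identify $\KK=\bigoplus_{j\ge0}\Gamma^{-j}\KK_0$ with $\ell^2(\N_0)\otimes\KK_0$ by $\Gamma^{-j}v\leftrightarrow e_j\otimes v$. On $\KK$ we then have
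\[
\Gamma^{-1}=V\otimes1,\qquad T_0=h_0\otimes t,\qquad\chib_\rho=1-\chi_\rho=|e_0\rangle\langle e_0|\otimes1,
\]
where $Ve_j=e_{j+1}$ and $h_0e_j=\rho^je_j$. Given a bounded sequence of vectors $u_n\perp e_0$, define for $n\ge1$
\[
h_n=\sum_{j\ge0}\rho^j\,V^j\,|e_0-u_{n+j}\rangle\langle e_0-u_{n+j}|\,V^{*j}.
\]
Let $H_n=h_n\otimes t$ on $\KK$ and $H_n=T_0$ on $\Hred\ominus\KK$. Since $\langle e_0,h_ne_0\rangle=1$, we have $\overline H_n=T_0$, so the invertibility assumptions hold. Moreover
\[
h_n=|e_0-u_n\rangle\langle e_0-u_n|+\rho Vh_{n+1}V^* .
\]
Eliminating the $e_0$ component thus leaves the Schur complement $\rho Vh_{n+1}V^*$. This is \eqref{eq:flow} on $\KK$. On $\Hred\ominus\KK$, which is invariant under $\Gamma^{-1}$, \eqref{eq:flow} is the scaling relation for $T_0$. If $0\ne x\in\ell^2(\N_0)$ solves
\begin{equation}\label{eq:x}
x_j=\langle u_{j+1},V^{*j}x\rangle\qquad(j\ge0),
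\end{equation}
then $x\otimes\KK_0$ is an infinite dimensional subspace of $\ker H_1\cap\ker P$.

For (i) put $b_n=\min\{1,(1-\rho)a_n/3\}$ and $r_j=\prod_{i=1}^j(1+b_i^2)^{-1}$. Then $r_j\to0$. The numbers $x_j=b_{j+1}r_{j+1}^{1/2}$ satisfy $x_j^2=r_j-r_{j+1}$, so $\sum_{i\ge j}x_i^2=r_j$. Choose
\[
u_n=b_nr_n^{-1/2}(0,x_n,x_{n+1},\dots).
\]
Then \eqref{eq:x} holds. Since $\|u_n\|=b_n$, we get $\|W_n\|\le\sum_j\rho^j(2b_{n+j}+b_{n+j}^2)\le a_n$.

For (ii) choose $u_n=\beta e_1$. Then
\[
h_n-h_0=\sum_{j\ge0}\rho^j\big(\beta^2|e_{j+1}\rangle\langle e_{j+1}|-\beta|e_j\rangle\langle e_{j+1}|-\beta|e_{j+1}\rangle\langle e_j|\big).
\]
Hence $\|W_n\psi\|\le\epsilon\|T_0\psi\|$, which implies (b)--(d). For $\beta>1$ the sequence $x_j=\beta^{-j}$ is in $\ell^2$ and solves \eqref{eq:x}.
\end{proof}

Finally, both alternatives in Theorem~\ref{thm:fock}(ii) occur for flows that do not decay. Let $d=3$, $m=1$, and $\chi\in C^1$. For a small constant $g\ne0$ put
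\[
A=W_{1,0}[g],\qquad D_t=\chib_t^2H_f^{-1},\qquad W=\chi_1A(1+D_1A)^{-1}\chi_1 .
\]
The Neumann series shows that $W=W[\uw]$, where the only non-zero kernels are
\[
w_{p,0}(r;K)=(-1)^{p-1}g^p\,\chi(r)\chi(r+\Sigma K)\prod_{j=1}^{p-1}\frac{\chib(r+|k_1|+\dots+|k_j|)^2}{r+|k_1|+\dots+|k_j|} .
\]
Thus $\|\uw\|^\#=O(g)$. Because $D_1+\chi_1^2D_\rho=D_\rho$, the Feshbach operator of $H_f+W$ is
\[
H_f+\chi_\rho W(1+D_\rho W)^{-1}\chi_\rho=H_f+\chi_\rho A(1+D_\rho A)^{-1}\chi_\rho .
\]
As $A$ raises the energy, only states with $H_f\le\rho$ enter the last term. Between such states conjugation by $\Gamma$ sends $A$ to $\rho A$ and $D_\rho$ to $\rho^{-1}D_1$. So $H_f+W$ is a fixed point of \eqref{eq:flow}, and so is its adjoint. We have $\theta W\Omega\ne0$ and $W^*\Omega=0$. Theorem~\ref{thm:fock} therefore gives $\ker(H_f+W)=\{0\}$ and $\ker(H_f+W^*)=\C\Omega$.

\end{document}
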